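\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Optimal Resources for a Measurement-Based\\ Quantum Carry-Lookahead Adder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many measurement rounds are needed to add two $n$-qubit registers exactly on a two-dimensional cluster state of a given size. With $\lambda n$ sites the answer is $\Theta(1+\log^*n-\log^*\lambda)$. A cluster of order $n\log n$ sites, on which the earlier carry-lookahead design needs logarithmic depth, therefore supports constant depth. A cluster of linear size supports depth $O(\log^*n)$ and no less. The lower bound holds for every layout and for unrestricted classical feed-forward. It extends to the multi-controlled Toffoli gate, to nearest-neighbor circuits with mid-circuit measurements, and to patterns with small error.
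\end{abstract}

In measurement-based quantum computation (MBQC), an algorithm is run by measuring the qubits of a cluster state individually \cite{RBB}. Pauli measurements need no adaptation, so all Clifford gates and all wires, however long, fit in one round. Further rounds are needed only when a basis depends on earlier outcomes. Trisetyarso, Van Meter and Itoh \cite{TVI} used this to run the quantum carry-lookahead adder (QCLA) of Draper \emph{et al.} \cite{DKRS} in logarithmic depth on a cluster of order $n\log n$ sites.

Here the whole trade-off between depth and cluster size is determined. We first map a constant-depth lookahead unit directly onto the cluster. We then optimize the area by nesting such units, and finally prove that no pattern does asymptotically better.

The resources are counted as follows. A \emph{cluster} is a set of $N$ sites of $\mathbb Z^2$. Input sites hold the operands, the others start in $\ket+$, and a controlled-$Z$ gate acts on each \emph{bond}, or pair of adjacent sites. Input and output sites may lie anywhere, and our layout places them in the interior. In each round some sites are measured in one-qubit bases. Both the sites and the bases may be arbitrary functions of earlier outcomes. The \emph{depth} $d\ge1$ is the number of rounds; as in \cite{TVI}, classical processing is not charged. An adder is \emph{exact} if, for every record of outcomes, it applies a scalar multiple of
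\[
\ket{a,b}\mapsto\ket{a,\ a+b\bmod 2^n},
\]
up to known one-qubit byproducts. Our clusters are full squares, so their area, qubit count and number of clustering operations are all $\Theta(N)$. Logarithms are binary, $\log^{(r)}$ is the $r$-fold logarithm, and $\log^*x=\min\{r:\log^{(r)}x\le1\}$.

Ref.~\cite{TVI} divides the sites into \textbf{\textit{computational resources}}, which carry gates, and \textbf{\textit{communication resources}}, which carry wires and crossings. Much is known when communication is free. Unitary adders with bounded-arity gates have optimal depth $\Theta(\log n)$, even without ancillas \cite{NTSZ}. With unbounded fan-out gates, linear size allows depth $O(\log^*n)$ for OR \cite{HS} and for addition \cite{TTK}. Exact OR is also possible in constant depth and size $O(n\log^{(r)}n)$ \cite{TT}, which gives constant-depth addition through \cite{CFL}. These circuits translate into MBQC \cite{BKP}, but on graphs with no geometry. Addition in Toffoli depth one is known for a special, non-binary encoding of the operands \cite{EKL}.

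The closest lower bound is due to Zhou \cite{Zhou}: constant-depth unitary fan-out circuits for exact OR need superlinear size, at an inverse-Ackermann rate. That bound needs no geometry, but it does not apply to MBQC, where one round can run a Clifford circuit of any depth and the controller can compute anything. For unrestricted controllers, Cao \cite{Cao} bounds the width needed for Haar-generic unitaries. Our main contribution is a tight bound for an explicit operation under such a controller. In the construction, the new point is that all communication fits on the lattice within the optimal area.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Adder on a two-dimensional cluster & Depth & Sites\\
\hline
Ripple-carry \cite{RBB,TVI} & $O(n)$ & $\approx304n$\\
QCLA \cite{TVI} & $\Theta(\log n)$ & $\approx2896n+64n\lfloor\log n\rfloor$\\
This work, any fixed $r$ & $O(1)$ & $O(n\log^{(r)}n)$\\
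This work, linear size & $O(\log^*n)$ & $O(n)$\\
Every exact adder (this work) & $d$ & $\Omega\big(n\sqrt{\log^{(d)}n}\,\big)$\\
\hline
\end{tabular}
\caption{Comparison of depth and size, with communication included.}
\end{table}

In the following statements $n\ge2$, $1\le\lambda\le n$, and $\Delta=\log^*n-\log^*\lambda$. All implied constants are absolute.

\begin{theorem}\label{main}
(a) There is an exact adder of depth at most $48\Delta+O(1)$ on a square cluster of $O(\lambda n)$ sites. Its controller computes only parities.

(b) Every exact adder on $N\le\lambda n$ sites has depth $d\ge\Delta-O(1)$. More precisely, $N\ge\frac n{81}\sqrt{\log^{(d)}n}$ whenever $d<\log^*n$.
\end{theorem}

A constant factor in $\lambda$ changes $\Delta$ by $O(1)$. The optimal depth is therefore $\Theta(1+\Delta)$ for all $\lambda$ above an absolute constant.

\begin{theorem}\label{ext}
(a) The bound $d\ge\Delta-O(1)$ also holds for the exact $n$-controlled Toffoli gate. For both operations it holds for adaptive circuits on at most $\lambda n$ sites of $\mathbb Z^2$, with ancillas starting in a product state. Here each of the $d$ steps is a layer of arbitrary disjoint one-site and nearest-neighbor gates followed by one-qubit measurements, and qubits may be reused.

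(b) Suppose a cluster pattern on at most $\lambda n$ sites implements either operation within trace distance $\varepsilon$ on every input, including inputs entangled with a reference. Then $d\ge\log^*\min(n,1/\varepsilon)-\log^*\lambda-O(1)$.
\end{theorem}

Thus a linear-size adder needs $\log^*n-O(1)$ rounds even at error $1/\log n$.

\paragraph{Direct mapping}

Our circuits use $H$, controlled-$Z$ and $Z(\theta)=\mathrm{diag}(1,e^{i\theta})$, with ancillas that start and end in $\ket0$. A circuit has \emph{phase depth} $T$ if it consists of Clifford stages of any depth, separated by $T$ layers of $Z(\theta)$ gates. A \emph{drawing} places the gates and wire ends on distinct nodes of a grid. Wires follow edge-disjoint paths, which may run in any direction and cross at unused nodes. The first lemma is the bent-network method of \cite{RBB} in the form we need.

\begin{lemma}\label{map}
A circuit of phase depth $T$ drawn on an $L\times L'$ grid can be run exactly in $T+1$ rounds on an $O(L)\times O(L')$ cluster, with parity feed-forward.
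\end{lemma}

\begin{proof}
Measuring a vertex of a path in the basis $\ket0\pm e^{-i\theta}\ket1$ applies $HZ(\theta)$ up to a Pauli byproduct. An edge between two paths applies controlled-$Z$ \cite{RBB,DKP}. Replace each crossing by the planar, Pauli-measured graph for a SWAP made of three CNOTs. As a tensor with four legs, this graph equals two independent wires up to Paulis determined by its own outcomes. It therefore imposes no time order between the wires. After padding with $H^2=1$, each node of the drawing is a planar graph of constant size and degree at most three.

Draw a subdivision of each such graph as an induced subgraph of a constant-size tile, and delete the unused sites by $Z$ measurements. A $Y$ measurement of a subdividing site joins its two neighbors and applies $Z(\pm\pi/2)$ to them. These gates are known in advance up to a Pauli. They are absorbed into the measurement angles, or into the byproduct at an output site. Every measurement is then a Pauli measurement, except for one per non-Clifford gate.

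Perform the Pauli measurements in round 1. The sign of an angle in layer $t$ is fixed by the Pauli byproduct entering that gate. It is a parity of Pauli outcomes and outcomes from earlier layers, so layer $t$ can be measured in round $t+1$.
\end{proof}

Consider a row of $M\ge2$ cells, with $M$ a power of two, and let $\ell=1+\log M$. Gates act inside cells, and wires pass only between consecutive cells. The \emph{load} is the largest number of gates and wire segments in a cell. A cell of load $w$ can be drawn as an $O(w)\times O(w)$ crossbar, with its ports in any order. Broadcasting a bit over an interval of cells, or collecting a parity from it, is a Clifford operation of load $O(1)$: one wire walks along the interval and back.

Cell $i$ holds generate and propagate bits $g_i,p_i$. For an interval $I$ put
\[
p[I]=\prod_{i\in I}p_i,\qquad g[I]=\bigoplus_{i\in I}\ g_i\prod_{j\in I,\ j>i}p_j .
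\]
A carry $c$ entering $I$ leaves it as $g[I]\oplus p[I]c$.

\begin{lemma}\label{unit}
There is a lookahead unit of load $O(\ell^3)$ and phase depth $11$ that computes $g[0,i),p[0,i)$ in every cell $i$, and $g[0,M),p[0,M)$ in cell $0$. It leaves intermediate bits that are erased by running it backwards.
\end{lemma}

\begin{proof}
We first compute ANDs by the methods of \cite{HS,TT}; see \cite{Wu} for a related lattice circuit. Up to a global phase, a diagonal unitary on $r$ qubits is a product of phases on their $2^r-1$ parities. Computing these parities into ancillas implements it with $O(r2^r)$ gates and phase depth 1. The same holds for a multi-controlled NOT, after conjugating its target by $H$.

Suppose each cell of an interval holds one bit, and let $\zeta\le M$ be the number of zeros. In the first cell prepare $y_0,\dots,y_{\ell-1}$ in $\ket+$. Broadcast them, apply controlled phases in every cell, undo the broadcast, and apply $H$. This puts $y_t$ in the state
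\[
H\big(\ket0+e^{i\pi\zeta/2^t}\ket1\big)/\sqrt2,
\]
with load $O(\ell)$ and phase depth 1. If $\zeta=0$, every $y_t$ is $\ket0$. Otherwise $y_t$ is exactly $\ket1$ when $2^t$ is the largest power of two dividing $\zeta$.

Inside the first cell, repeat this reduction on the number of ones in $y$, obtaining $\lceil\log(\ell+1)\rceil$ qubits. Flip a target if they are all zero, using $O(\ell\log\ell)$ gates, and undo both reductions. This computes the AND over the interval with load $O(\ell^2)$ and phase depth 5. An AND of at most $\ell$ bits inside one cell needs only one reduction, so it takes $O(\ell^2)$ gates and phase depth 3.

Call a dyadic interval a \emph{partner} of $i$ if its sibling contains $i$. Each cell has $\ell-1$ partners. The unit has three steps.
\begin{enumerate}
\item For every dyadic $I$, compute $p[I]$ and broadcast it over the sibling of $I$, if there is one.
\item For every dyadic $I$ and $i\in I$, the part of $I$ after $i$ is a disjoint union of partners of $i$. Cell $i$ can thus form its term of $g[I]$ by one local AND. Collect the parity $g[I]$ and broadcast it in the same way.
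\item The partners $I_1,\dots,I_r$ to the left of $i$, taken in order, partition $[0,i)$. Cell $i$ computes $p[0,i)=\prod_s p[I_s]$ and $g[0,i)=\bigoplus_s g[I_s]\prod_{s'>s}p[I_{s'}]$.
\end{enumerate}
In each step a cell takes part in $O(\ell)$ operations, which run in parallel on private copies of their arguments. The load is $O(\ell^3)$ and the phase depth is $5+3+3$.
\end{proof}

One unit spanning the whole register gives all the carries in constant depth, on $O(n\log^6n)$ sites.

\paragraph{Optimization}

We now prove Theorem~\ref{main}(a). The layout is a version of the H-tree \cite{Lei} whose branching factor grows like a tower. Pad $n$ to a power of four with high positions having $g=p=0$. Set
\[
\sigma_0=1,\qquad m_j=\min\big\{2^{\lfloor(\lambda\sigma_j)^{1/6}\rfloor},\ \sqrt n/\sigma_j\big\},\qquad \sigma_{j+1}=m_j\sigma_j,
\]
stopping when $\sigma_h=\sqrt n$. A block of height 0 is one bit position. A block of height $j+1$ consists of $m_j^2$ consecutive blocks of height $j$, together with a lookahead unit that has one cell for each of them.

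\emph{The circuit.} Compute $g_i=a_ib_i$ and $p_i=a_i\oplus b_i$. Run the units from the bottom up, each passing its overall $g,p$ to its cell in the parent unit. Then go back down, with carry 0 entering the top block. A block with incoming carry $c$ broadcasts $c$ along its unit, and cell $i$ sends $g[0,i)\oplus p[0,i)c$ to its child. This produces every carry $c_i$ in phase depth $1+11h+h$. XOR the carries of the unpadded positions into a register $z$ and reverse the computation. The resulting clean operation
\[
K:\ket{a,b,z}\mapsto\ket{a,b,z\oplus c(a,b)}
\]
has phase depth $24h+2$.

The carries are erased as in \cite{DKRS}. Starting from $z=0$, apply $K$ and replace $b_i$ by the sum bit $s_i=a_i\oplus b_i\oplus z_i$. Complement $s$, apply $K$, and complement $s$ again. This clears $z$ because $c(a,\bar s)=c(a,b)$. Indeed, $c_{i+1}$ is the majority of $a_i,b_i,c_i$. If $a_i=c_i$, that majority does not depend on $b_i$, and otherwise $\bar s_i=b_i$. By Lemma~\ref{map}, the adder takes $48h+5$ rounds.

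\emph{Depth.} Put $\xi_j=\lambda\sigma_j$. Before the last stage, $\xi_{j+1}\ge\max\{2\xi_j,\,2^{\xi_j^{1/6}-1}\}$. After $O(1)$ stages $\xi_j$ is therefore large enough that $\xi_{j+1}^{1/7}\ge2^{\xi_j^{1/7}}$. Since $\xi_0=\lambda$ and $\xi_h\le n^2$, we get $h\le\Delta+O(1)$.

\emph{Area.} A block exchanges $O(1)$ wires with its parent over the whole computation. Suppose a block of height $j$ is drawn in a square of side $L_j$, with those wires reaching its boundary; $L_0=O(1)$. The parent unit has load $w=O(\log^3m_j)=O(\sqrt{\lambda\sigma_j})$. Surround each child with a margin of width $O(w)$, and arrange the children in snake order in an $m_j\times m_j$ array. Each margin holds one cell, its wires to the child, and its $O(w)$ wires to the two neighboring cells. Cell 0 is at a corner, so the parent's own external wires reach the boundary. Hence $L_{j+1}\le m_j(L_j+C\sqrt{\lambda\sigma_j})$ for a constant $C$. Dividing by $\sigma_{j+1}$ and using $\sigma_j\ge2^j$,
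\[
\frac{L_h}{\sqrt n}\le L_0+C\sqrt\lambda\sum_{j\ge0}2^{-j/2}=O(\sqrt\lambda).
\]
The cluster has $O(\lambda n)$ sites. \qed

\paragraph{Optimality}

We turn to Theorem~\ref{main}(b). The idea is to choose outcomes so that, after each round, there remain many small regions whose all-zero input cannot be certified from outside. Each round enlarges these regions by at most one exponential.

Fix $b=2^n-1$ and $a_{n-1}=0$, and call the remaining $n-1$ bits $x$ of $a$ \emph{free}. The top sum bit, held by an output site $o$, is 1 exactly when $x=0$. Maximally entangle each free input with a reference qubit. A \emph{region} $R$ is a set of sites together with the references of its free inputs. Let $k(R)$ be the number of bonds leaving $R$, and let $E_R$ project the references in $R$ onto all zeros. The Schmidt rank between $R$ and the rest starts at no more than $2^{k(R)}$, and conditioning on one-qubit outcomes cannot increase it.

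Call $R$ \emph{opaque} for a state $\Psi$ if some operator $A$ on $R$, its \emph{witness}, satisfies
\begin{equation}\label{wit}
A\Psi=0,\qquad AE_R=E_R .
\end{equation}
A witness survives any operation outside $R$. We need two further facts.

\emph{(i) Initially, a free input $v$ and its neighbors form an opaque region $R$.} The state is fixed by $S=X_{\mathrm{ref}(v)}X_v\prod_{v'\sim v}Z_{v'}$, and $E_RSE_R=0$. So $E_R(1-S)$ is a witness.

\emph{(ii) In a nonzero final state of an exact adder, every opaque region contains $o$.} Let $P$ project $o$ onto the value 1, taking the byproduct into account. Then $P\Psi$ is the $x=0$ term of $\Psi$, so $E_RP\Psi=P\Psi\ne0$. If $o\notin R$, a witness would give $P\Psi=AP\Psi=PA\Psi=0$.

To carry opacity through a round we use a dimension count, modeled on the rank bounds for Sperner capacity \cite{Sperner}.

\begin{lemma}\label{dim}
Let $F$ map $\{0,\dots,D-1\}^m$ to a complex vector space. Suppose $F$ vanishes outside a set $\mathcal M$ and sums to zero along every axis-parallel line. Then its values span a space of dimension at most $(1-1/D)^m|\mathcal M|$.
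\end{lemma}

\begin{proof}
Order the monomials $\mu^\alpha=\prod_j\mu_j^{\alpha_j}$ lexicographically. Let $\mathcal B$ be the set of $\alpha$ for which $\mu^\alpha$, as a function on $\mathcal M$, is not a combination of smaller monomials. These standard monomials form a basis of $\mathbb C^{\mathcal M}$. The order respects multiplication, so $\mathcal B$ is closed under lowering a coordinate. Every $\alpha\in\mathcal B$ has $\alpha_j<D$, because $\prod_{i=0}^{D-1}(\mu_j-i)=0$.

The span of $F$ is the image of $\phi\mapsto\sum_\mu\phi(\mu)F(\mu)$ on $\mathbb C^{\mathcal M}$. The line sums show that this map kills $\mu^\alpha$ whenever some $\alpha_j=0$. Its rank is thus at most $|\mathcal B_m|$, where $\mathcal B_j=\{\alpha\in\mathcal B:\alpha_1,\dots,\alpha_j\ge1\}$. Each line in direction $j$ meets $\mathcal B_{j-1}$ in an initial segment of length at most $D$. Hence $|\mathcal B_j|\le(1-1/D)|\mathcal B_{j-1}|$, while $|\mathcal B_0|=|\mathcal M|$.
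\end{proof}

\begin{lemma}\label{round}
Let $\Psi\ne0$ have Schmidt rank at most $2^k$ between a region $Q$ and the rest. Suppose $Q$ contains $m>Dk$ disjoint opaque regions, each of which undergoes a projective measurement with at most $D$ outcomes. Then some joint outcome of nonzero probability leaves $Q$ opaque.
\end{lemma}

\begin{proof}
Let $A_j$ be the witnesses and $A=\bigotimes_jA_j$. Let $\Pi_\mu=\bigotimes_j\Pi_{j,\mu_j}$ be the measurement projectors, padded with zeros to $D$ outcomes per region. Let $V$ be the support of the reduced state on $Q$, so that $\dim V\le2^k$. By (\ref{wit}), each $A_j$ vanishes on $V$, and $AE_Q=E_Q$.

Put $\mathcal M=\{\mu:\Pi_\mu\Psi\ne0\}$ and $F(\mu)=A\Pi_\mu|_V$. Then $F$ vanishes outside $\mathcal M$, and
\[
\sum_{\mu_j}F(\mu)=\Big(\bigotimes_{i\ne j}A_i\Pi_{i,\mu_i}\Big)A_j\big|_V=0 .
\]
By Lemma~\ref{dim}, the vectors $F(\mu)v$ with $v\in V$ span a space of dimension at most
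\begin{equation}\label{small}
2^k(1-1/D)^m|\mathcal M|\le2^ke^{-m/D}|\mathcal M|<|\mathcal M| .
\end{equation}

If $\Pi_\mu V$ meets the range of $E_Q$ only in 0, some operator is zero on the first space and the identity on the second. That operator is a witness for $Q$ in $\Pi_\mu\Psi$. So if the lemma fails, each $\mu\in\mathcal M$ has a vector $v_\mu\in V$ with $\Pi_\mu v_\mu$ nonzero and in the range of $E_Q$. Then $F(\mu)v_\mu=\Pi_\mu v_\mu$. These are $|\mathcal M|$ nonzero orthogonal vectors, contradicting (\ref{small}).
\end{proof}

We may take $\lambda=N/n$. Set
\[
u_0=\lceil26\lambda\rceil,\qquad D_t=2^{u_t^2},\qquad u_{t+1}=2^{3u_t^2}.
\]
A region has \emph{level 0} if it is of the kind in (i). A region $Q$ has \emph{level $t+1$} if it fits in a square of side $u_{t+1}$ and contains more than $D_tk(Q)$ disjoint regions of level $t$. These definitions depend only on the geometry.

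\begin{lemma}\label{levels}
(a) For any disjoint regions of level $t$, some possible record of the first $t$ rounds leaves all of them opaque. (b) There are at least $N/u_t$ disjoint regions of level $t$.
\end{lemma}

\begin{proof}
(a) The case $t=0$ is (i). Given disjoint regions of level $t+1$, apply the induction hypothesis to all their subregions together. The resulting record fixes the measurements of round $t+1$. First choose any possible outcomes outside the subregions. Then apply Lemma~\ref{round} to the large regions one at a time. This is allowed because a subregion has at most $u_t^2$ sites, hence at most $D_t$ outcomes. Projections in one large region preserve the witnesses in all the others.

(b) Two level-0 regions meet only if their centers are within lattice distance 2, and that ball has 13 points. A greedy choice gives at least $(n-1)/13\ge N/u_0$ disjoint ones.

Now suppose there are $r\ge N/u$ disjoint regions of level $t$, where $u=u_t$ and $D=D_t$. Cut the lattice into squares $Q$ of side $L=16uD\le u_{t+1}$, with a uniformly random offset. A region is split with probability at most $2u/L\le1/4$. Each of the at most $2N$ bonds is cut with probability $1/L$, so $\sum_Qk(Q)$ has mean at most $4N/L$. A square that does not have level $t+1$ contains at most $Dk(Q)$ of the regions. The expected number of regions that are split or lie in such a square is therefore at most
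\[
\frac r4+\frac{4DN}L\le\frac r2 .
\]
For some offset, at least $r/2$ regions lie in squares of level $t+1$. Each square holds at most $L^2$ of them, so the number of these squares is at least
\[
\frac r{2L^2}\ge\frac N{512\,u^3\,4^{u^2}}\ge\frac N{u_{t+1}} .\qedhere
\]
\end{proof}

If $u_d<N$, Lemma~\ref{levels} gives a nonzero final state with two disjoint opaque regions. One of them avoids $o$, contradicting (ii). Hence $u_d\ge N\ge n$. Since $9u_{t+1}^2\le2^{9u_t^2}$ and $9u_0^2\le(81\lambda)^2$, we obtain
\begin{equation}\label{tower}
\log^*u_d\le d+\log^*\lambda+O(1),
\end{equation}
and also $\log^{(d)}n\le(81\lambda)^2$ when $d<\log^*n$. This proves Theorem~\ref{main}(b). \qed

\paragraph{Extensions}

\emph{Proof of Theorem~\ref{ext}(a).} The adder entered only through (ii). The same fact holds for the Toffoli gate, with the target set to 0 and $x$ the complement of the controls.

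For adaptive circuits, three changes are needed. First, a single free input is opaque initially, using $S=X_{\mathrm{ref}(v)}X_v$. Second, conjugating a witness for $R$ by a gate layer gives a witness for $R$ enlarged by its neighbors. Among disjoint regions of side at most $u$, each enlargement meets at most $(u+4)^2$ enlargements, counting itself. A fraction $(u+4)^{-2}$ of the enlargements can therefore be chosen disjoint, and they serve as the subregions, with $D_t=2^{(u_t+2)^2}$. Third, the Schmidt rank after $t+1$ layers is at most $4^{(t+1)k(Q)}$. The threshold $D_tk(Q)$ is thus multiplied by $2(t+1)\le2u_t$. Lemma~\ref{levels} then holds with $u_{t+1}=2^{O(u_t^2)}$, which still gives (\ref{tower}). \qed

\medskip\noindent
\emph{Proof of Theorem~\ref{ext}(b).} If $u_d\ge N$, use (\ref{tower}). Otherwise take a level-$d$ region $Q$ that avoids $o$. It has $s\le u_d^2$ sites, of which $q$ are free inputs. Set the other bits of $x$ to zero, normalize the initial state, and write $E=E_Q$. For a record $\tau$, let $\Psi_\tau$ be the unnormalized final state and $P_\tau$ the projector in (ii). Define
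\[
\alpha_\tau=\langle\Psi_\tau|E(1-P_\tau)+(1-E)P_\tau|\Psi_\tau\rangle,\qquad
\beta_\tau=\|E\Psi_\tau\|^2-2^{-q}\|\Psi_\tau\|^2 .
\]
The sum of the $\alpha_\tau$ is the probability of a wrong answer, so it is at most $\varepsilon$. The corrected branches have average fidelity at least $1-\varepsilon$ with the ideal pure state. Their average trace distance from it is thus at most $\sqrt\varepsilon$, and
\[
\eta:=\sum_\tau(\alpha_\tau+|\beta_\tau|)\le2\sqrt\varepsilon .
\]

Regard everything outside $Q$ as one party. The initial reduced state $\rho$ of $Q$ is a marginal, on at most $2s$ qubits, of a real stabilizer state. So $4^s\rho$ has integer entries, and $\rho$ has a purification with outside dimension $B=4^s$. By polar decomposition, each outside measurement can be replaced by an instrument with $B\times B$ Kraus operators, and each $P_\tau$ by an operator between 0 and 1. Scaling a Kraus operator by $\sqrt c$ scales the contribution of all its continuations to $\eta$ by $c$. By Carath\'eodory's theorem, used as in \cite{LOCC}, each instrument can be reduced to $B^2+1$ outcomes while preserving completeness and $\eta$.

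Consider all $d$-round protocols of this form that start from a purification of $\rho$. Their parameters are the entries of the purification, of the one-qubit projectors in $Q$ (trivial for unmeasured sites), and of the outside Kraus operators, including two for each final test. They form a compact set in $\nu=2^{O(sd)}$ real variables, defined by $2^{O(sd)}$ integer equations of degree at most two. On this set,
\[
f=\sum_\tau\big(\alpha_\tau+4^q\beta_\tau^2\big)\le4^q\eta
\]
is an integer polynomial of degree $O(sd)$. All coefficients involved are at most $2^{2^{O(sd)}}$ in absolute value.

We claim that $f>0$ on the whole set. Outside operations preserve witnesses and Schmidt-rank bounds inside $Q$. Lemma~\ref{levels}(a) therefore still gives a branch $\Psi_\tau\ne0$ in which $Q$ is opaque. If $f=0$, that branch has $P_\tau\Psi_\tau=E\Psi_\tau\ne0$, which is the contradiction in (ii).

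We now apply \cite[Theorem~1]{JPT} in the following form. Suppose $r$ integer polynomial equations in $\nu$ variables define a compact set, and a further integer polynomial is positive on it. If all degrees are at most an even number $\delta$, and all coefficients are bounded by $H\ge2\nu+2r$, then its minimum is at least $(16H\delta^\nu)^{-\nu(2\delta)^\nu}$. This gives
\[
1/\varepsilon\le2^{2^{2^{O(sd)}}}.
\]
Since $sd\le u_d^3$, we have $\log^*(1/\varepsilon)\le\log^*u_d+O(1)$, and (\ref{tower}) completes the proof. \qed

\paragraph{Limitations}

The results are asymptotic. The layout constants are not optimized, and no advantage over \cite{TVI} is claimed at practical register lengths. The construction also assumes exact measurement angles as fine as order $1/n$. For constant error, Theorem~\ref{ext}(b) gives no growing bound, and the optimal depth of a linear-size adder is left open.

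\end{document}
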